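# A short proof of Alesker's irreducibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Alesker's irreducibility theorem, including its $\mathrm{SL}(n)$ form, and of the representation of smooth translation-invariant valuations by differential forms. We show directly that the first variation of a smooth valuation is a combination of minors of the Hessian of the support function. This reduces irreducibility in degree $r$ to dimension $r+1$, where it follows by differentiating one spherical harmonic.

## 1. Introduction

Let $\operatorname{Val}(\mathbb R^n)$ be the Banach space of continuous, translation-invariant, complex-valued valuations on convex bodies (nonempty compact convex sets) in $\mathbb R^n$. The norm is $\|\varphi\|=\sup_{K\subset B}|\varphi(K)|$, where $B$ is the unit ball. Let $\operatorname{Val}_r$ be the subspace of $r$-homogeneous valuations, and let $\operatorname{Val}_r^\pm$ be its even and odd parts.

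For a linear map $g$, put $(\varphi\circ g)(K)=\varphi(gK)$. The group $\mathrm{GL}(n)=\mathrm{GL}(n,\mathbb R)$ acts by $\varphi\mapsto\varphi\circ g^{-1}$. We call $\varphi$ *smooth* if $g\mapsto\varphi\circ g$ is $C^\infty$ on $\mathrm{GL}(n)$. We assume $n\ge2$, since the case $n=1$ is trivial.

**Theorem 1.** *Let $0\le r\le n$. Every nonzero $\mathrm{GL}(n)$-invariant subspace of $\operatorname{Val}_r^\pm(\mathbb R^n)$ is dense. If $n\ge3$, the same holds for $\mathrm{SL}(n)$-invariant subspaces.*

**Theorem 2.** *For every smooth $\varphi\in\operatorname{Val}(\mathbb R^n)$ there is a smooth $(n-1)$-form $\omega$ on $\mathbb R^n\times S^{n-1}$ such that $\varphi(K)=\int_{\operatorname{nc}(K)}\omega$ for all $K$. Here $\operatorname{nc}(K)$ is the normal cycle.*

**Corollary 3.** *Let $n\ge3$ and $1\le r\le n-1$. The $\mathrm{SO}(n)$-finite valuations in $\operatorname{Val}_r^\pm(\mathbb R^n)$ that have such a representation form an algebraically irreducible $(\mathfrak{sl}(n),\mathrm{SO}(n))$-module.*

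### Previous proofs

These statements are known. I am aware of two proofs of the irreducibility theorem.

Alesker's original proof [A2] uses embedding theorems of Goodey–Weil, Klain and Schneider, together with Beilinson–Bernstein localization. He deduced Theorem 2 from irreducibility and the Casselman–Wallach theorem [A3].

Hofstätter and Knoerr [HK] gave a more elementary proof. Theorem 2, Corollary 3 and the $\mathrm{SL}(n)$ part of Theorem 1 are their Theorem A, Theorem C and Corollary D. They first obtain Theorem 2 from a localization theorem for polynomial valuations and from Knoerr's Paley–Wiener–Schwartz theorem for valuations on convex functions [Kn1]. They then prove irreducibility by a long calculation with double forms. That calculation builds on the Rumin differential [BB], the decomposition into $\mathrm{SO}(n)$-types [ABS], and explicit highest weight vectors [KW]. Knoerr [Kn2] has since shown that Theorem 2 implies McMullen's conjecture without using irreducibility.

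### What is new

The contribution of this paper is the proof, which needs none of the results just listed. In particular, the localization theorem of [HK] is bypassed and is not reproved. From valuation theory we use only McMullen's polynomiality theorem and Hadwiger's characterization of volume. There are three steps.

1. The second variation of a smooth valuation is a symmetric differential operator, and continuity forces its order to be at most two. This leads to a formula for the first variation (Proposition 6), and Theorem 2 follows at once.
2. By this formula, a smooth valuation of degree $r$ is determined by its *restrictions* to subspaces of dimension $r+1$ (Proposition 7).
3. Stretching a body in one direction and differentiating twice shows that valuations pulled back under *projections* to dimension $r+1$ span a dense subspace (Proposition 8).

Steps 2 and 3 reduce Theorem 1 to a statement about scalar functions on a sphere (Lemma 5).

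Several ingredients have a history, although we prove them here. The multilinear form $\Phi$ below is due to Goodey and Weil [GW], and its locality to Alesker [A1]. Testing weak continuity on oscillating functions, and identifying rank-one affine functions with combinations of minors, come from the theory of null Lagrangians [BCO]. Hessian minors are also central in [Kn1]. Proposition 7 is a known consequence of the theorems of Klain [Kl] and Schneider [S1]. Lemma 5 is a simple case of the analysis of degenerate principal series, cf. [HL].

## 2. Background

Write $S=S^{n-1}$. We identify functions on a sphere with their $1$-homogeneous extensions. For $x\in S$, the Hessian $D^2f(x)$ annihilates $x$. We regard it as an element of $\operatorname{Sym}(x^\perp)$, the space of symmetric operators on $x^\perp$, where it equals $\nabla_S^2f+f\,\mathrm{Id}$. Every $A\in\operatorname{Sym}(x^\perp)$ occurs in this way: take $f(y)=\langle Ay,y\rangle/(2|y|)$, with $Ax=0$.

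The support function of $K$ is $h_K$, so that $h_{gK}=h_K\circ g^T$. We call $K$ *regular* if $h_K\in C^\infty(S)$ and $D^2h_K>0$. Regular bodies are dense among all convex bodies.

We use the following classical facts. The first three can be found in [S2].

**(F1)** (McMullen [M1].) We have $\operatorname{Val}=\bigoplus_{r=0}^n\operatorname{Val}_r$. For $\varphi\in\operatorname{Val}_r$ with $r\ge1$, the function
$$\bar\varphi(K_1,\dots,K_r)=\frac1{r!}\sum_{\emptyset\ne I\subset\{1,\dots,r\}}(-1)^{r-|I|}\,\varphi\Big(\sum_{i\in I}K_i\Big)$$
is Minkowski linear in each argument, and $\bar\varphi(K,\dots,K)=\varphi(K)$.

**(F2)** (Hadwiger [H].) The space $\operatorname{Val}_n(\mathbb R^n)$ is spanned by volume. Trivially, $\operatorname{Val}_0$ consists of the constants.

**(F3)** For $f\in C(S^{d-1})$ and $K\subset\mathbb R^d$, let $\mu_f(K)$ be the integral of $f$ against the surface area measure of $K$. The map $f\mapsto\mu_f$ is bounded from $C(S^{d-1})$ to $\operatorname{Val}_{d-1}(\mathbb R^d)$ and vanishes on linear functions. It satisfies $\mu_f\circ g=|\det g|\,\mu_{f\circ g^{-T}}$ for $g\in\mathrm{GL}(d)$. For regular $K$, we have $\mu_f(K)=\int f\det D^2h_K\,dx$.

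**(F4)** (Peetre [P].) A linear map $C^\infty(S)\to C^\infty(S)$ that does not increase supports is a differential operator of finite order with smooth coefficients.

By uniform continuity, $g\mapsto\varphi\circ g$ is norm continuous on the space of *all* matrices, including singular ones. Averaging $\varphi\circ g$ against smooth approximate identities shows that smooth valuations are dense in every closed $\mathrm{GL}^+(n)$-invariant subspace.

We shall twice use the following identity. If $G(t_1,\dots,t_m)$ is homogeneous of degree $k$ and affine in each variable, then
$$G(t)=\sum_{|I|=k}G(\mathbf 1_I)\prod_{i\in I}t_i, \tag{1}$$
where $\mathbf 1_I$ is the indicator vector of $I$.

### The multilinear form

Let $\varphi\in\operatorname{Val}_r$ with $r\ge1$. By (F1), $\bar\varphi$ extends to a symmetric $r$-linear form $\Phi=\Phi_\varphi$ on the complex span of support functions. By translation invariance, $\Phi$ vanishes if one argument is linear.

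If $f\in C^2(S)$ is real and $c$ is a constant with $c\ge C_n\|f\|_{C^2}$, then $c+f$ is a support function. Write each argument as $(c+f)-c$ and expand. Since $\bar\varphi$ is bounded and uniformly continuous on bodies in a fixed ball, we obtain
$$|\Phi(f_1,\dots,f_r)|\le C\|\varphi\|\prod_j\|f_j\|_{C^2} \tag{2}$$
and the following weak continuity property.

**(W)** *If all the $f_j$ stay bounded in $C^2(S)$ and one of them tends to $0$ uniformly, then $\Phi(f_1,\dots,f_r)\to0$.*

## 3. Two lemmas

### Minors

Let $U$ be a Euclidean space and $0\le k\le\dim U$. Let $M_k(U)$ be the space of complex-valued homogeneous polynomials $Q$ of degree $k$ on $\operatorname{Sym}(U)$ that are *rank-one affine*. This means that $t\mapsto Q(A+t\,\xi\otimes\xi)$ is affine for all $A\in\operatorname{Sym}(U)$ and $\xi\in U$.

For any $b_1,\dots,b_k\in U$, the Gram determinant $A\mapsto\det(\langle Ab_i,b_j\rangle)$ belongs to $M_k(U)$. When the $b_i$ are an orthonormal basis of $E\in\operatorname{Gr}_k(U)$, we denote it by $\det_E$. Let $\pi_E$ be the orthogonal projection onto $E$.

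**Lemma 4.** *The operator $TQ=\int_{\operatorname{Gr}_k(U)}Q(\pi_E)\det_E\,dE$ is invertible on $M_k(U)$.*

*Proof.* Write $A=\sum t_i\,b_i\otimes b_i$ in an orthonormal eigenbasis, and put $E_I=\operatorname{span}\{b_i:i\in I\}$. By (1),
$$Q(A)=\sum_{|I|=k}Q(\pi_{E_I})\prod_{i\in I}t_i .$$
Hence $Q=0$ if all the values $Q(\pi_E)$ vanish. The formula also shows that the restriction of $Q$ to $\operatorname{Sym}(E)\subset\operatorname{Sym}(U)$ is $Q(\pi_E)\det$.

Give $\operatorname{Sym}(U)$ the trace inner product, and give polynomials the Fischer inner product. In any orthonormal coordinates $a$, the monomials $a^\alpha$ are then orthogonal, with squared norms $\alpha!$. In coordinates adapted to $\operatorname{Sym}(E)$, the polynomial $\det_E$ involves only the coordinates of $\operatorname{Sym}(E)$. Therefore $(Q,\det_E)=c_k\,Q(\pi_E)$, where $c_k=\|\det\|^2>0$. It follows that $(TQ,Q)=c_k\int|Q(\pi_E)|^2\,dE>0$ for $Q\ne0$. ∎

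A *field of $k$-minors* is a family $Q_x\in M_k(x^\perp)$ depending smoothly on $x\in S$. Since $T$ commutes with isometries, every such field can be written as
$$Q_x=\int_{\operatorname{Gr}_k(x^\perp)}q(x,E)\,{\det}_E\;dE, \tag{3}$$
with the smooth function $q(x,E)=(T^{-1}Q_x)(\pi_E)$.

### Homogeneous functions

Put $\Gamma_d=\mathrm{GL}^+(d)$ for $d\ge3$, and $\Gamma_2=\mathrm{GL}(2)$.

**Lemma 5.** *Let $\mathcal U\subset C(S^{d-1})$ be a closed subspace invariant under $f\mapsto f\circ g$ for all $g\in\Gamma_d$. If $\mathcal U$ contains a nonlinear even (respectively odd) function, then it contains all even (respectively odd) functions.*

*Proof.* The spaces $\mathcal H_k$ of spherical harmonics are irreducible and pairwise inequivalent under $\Gamma_d\cap\mathrm O(d)$. So $\mathcal U\supset\mathcal H_k$ as soon as some element of $\mathcal U$ is not orthogonal to $\mathcal H_k$. By hypothesis, this happens for some $k\ne1$ of the given parity.

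Let $z=x_1+ix_2$ and $f_k=z^k|x|^{1-k}\in\mathcal H_k$. Differentiating the action shows that the operators $x_i\partial_j$ preserve $\mathcal U\cap C^\infty$. Hence so do $z\partial_{\bar z}$ and $\bar z\partial_z$. On the sphere,
$$z\partial_{\bar z}f_k=\tfrac{1-k}{2}\,f_{k+2},\qquad\quad \bar z\partial_zf_k=|z|^2\Big(k-\tfrac{k-1}{2}|z|^2\Big)f_{k-2}\quad(k\ge2).$$
The first formula takes us from $\mathcal H_k$ to $\mathcal H_{k+2}$ whenever $k\ne1$. In the second, the factor multiplying $f_{k-2}$ is positive almost everywhere. So the result is not orthogonal to $f_{k-2}$, and we pass from $\mathcal H_k$ to $\mathcal H_{k-2}$.

Thus $\mathcal U$ contains all harmonics of the given parity. These span a dense subspace of the functions of that parity. ∎

## 4. The first variation

**Proposition 6.** *Let $\varphi\in\operatorname{Val}_r(\mathbb R^n)$ be smooth, with $1\le r\le n$. There is a unique field $Q$ of $(r-1)$-minors such that*
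$$\Phi(f,h,\dots,h)=\int_S f(x)\,Q_x\big(D^2h(x)\big)\,dx\qquad\text{for all }f,h\in C^\infty(S). \tag{4}$$

*Proof.* Uniqueness holds because every element of $\operatorname{Sym}(x^\perp)$ is a Hessian. All test functions below are smooth.

**Step 1: there is a smooth density.** Fix $f_2,\dots,f_r$ and consider the distribution $\Lambda=\Phi(\,\cdot\,,f_2,\dots,f_r)$. For $g\in\mathrm{SO}(n)$,
$$\Lambda(f\circ g^{-1})=\Phi_{\varphi\circ g}(f,\,f_2\circ g,\dots,f_r\circ g).$$
By (2) and the smoothness of $\varphi$, the right side is a smooth function of $g$ with values in $C^2(S)^*$. The spherical Laplacian $\Delta$ is a sum of squares of rotation fields. Differentiating at the identity therefore gives $|\Lambda(\Delta^kf)|\le C_k\|f\|_{C^2}$ for every $k$. Hence the spherical harmonic coefficients of $\Lambda$ decay faster than any power of the degree, and $\Lambda$ is a smooth function. We write
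$$\Phi(f,f_2,\dots,f_r)=\int_S f\cdot J(f_2,\dots,f_r)\,dx,$$
where $J$ is symmetric and multilinear, with values in $C^\infty(S)$. This settles $r=1$. From now on let $r\ge2$.

**Step 2: $\Phi(f_1,\dots,f_r)=0$ if $f_1$ and $f_2$ have disjoint supports.** Both functions are linear combinations of nonnegative functions supported in disjoint neighbourhoods of their supports. So we may assume $f_1,f_2\ge0$.

Let $h=h_K$ with $K$ regular. For small $s,t>0$, the functions $h+sf_1$, $h+tf_2$ and $h+sf_1+tf_2$ are support functions of bodies $K_1$, $K_2$ and $K_{12}$. Clearly $K_1\cap K_2=K$.

We also have $K_1\cup K_2=K_{12}$. Indeed, for $y\in K_{12}$, the convex set $\{x\in\mathbb R^n:\langle x,y\rangle>h(x)\}$ is covered by the disjoint open cones $\{f_1>0\}$ and $\{f_2>0\}$. It therefore lies in one of them, and accordingly $y\in K_1$ or $y\in K_2$.

Thus $\varphi(K_{12})+\varphi(K)=\varphi(K_1)+\varphi(K_2)$. Comparing coefficients of $st$ gives $\Phi(f_1,f_2,h,\dots,h)=0$. Since $h$ ranges over an open set of real functions, polarization proves the claim.

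**Step 3: $J$ depends only on Hessians.** Fix $f_3,\dots,f_r$ and put $Lf=J(f,f_3,\dots,f_r)$. By Step 2 and (F4), $L$ is a differential operator. We claim that its order is at most $2$.

Suppose $L\ne0$ has order $k$ and principal symbol $\sigma\not\equiv0$. Since $\Phi$ is symmetric, $L$ equals its transpose, whose principal symbol is $(-1)^k\sigma$. So $k$ is even.

For a real function $u$, put $w_t=t^{-2}e^{itu}$. As $t\to\infty$, these functions stay bounded in $C^2$ and tend to $0$ uniformly. By (W), for every function $\chi$,
$$\int_S\chi\,\overline{w_t}\;Lw_t\,dx=t^{k-4}\Big(i^k\int_S\chi\,\sigma(\nabla u)\,dx+O(t^{-1})\Big)\longrightarrow0 .$$
Choose $u$ with $\sigma(\nabla u)\not\equiv0$, and take $\chi=\overline{\sigma(\nabla u)}$. This gives $k<4$, so $k\le2$.

If $D^2f(x)=0$, then $f$ has the same $2$-jet at $x$ as the linear function $\langle\nabla f(x),\cdot\rangle$. Since $L$ annihilates linear functions, $Lf(x)=0$. By the symmetry of $J$, it follows that
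$$J(f_2,\dots,f_r)(x)=\tilde Q_x\big(D^2f_2(x),\dots,D^2f_r(x)\big)$$
for a symmetric multilinear form $\tilde Q_x$ on $\operatorname{Sym}(x^\perp)$. This form is smooth in $x$, because locally the Hessians of finitely many fixed functions give a frame of $\operatorname{Sym}(x^\perp)$. Put $Q_x(A)=\tilde Q_x(A,\dots,A)$. Then (4) holds.

**Step 4: $Q_x$ is rank-one affine.** This is automatic for $r=2$, so let $r\ge3$. Uniformly on $S$, we have $D^2w_t=-e^{itu}\,\nabla u\otimes\nabla u+O(t^{-1})$. By (W),
$$0=\lim_{t\to\infty}\Phi(\chi,w_t,\overline{w_t},h,\dots,h)=\int_S\chi\;\tilde Q_x(\nabla u\otimes\nabla u,\nabla u\otimes\nabla u,D^2h,\dots,D^2h)\,dx .$$
As $\chi$, $u$ and $h$ are arbitrary, $\tilde Q_x(\xi\otimes\xi,\xi\otimes\xi,A,\dots,A)=0$ for all $\xi$ and $A$. This says that the second derivative of $Q_x$ in each direction $\xi\otimes\xi$ vanishes. ∎

**Proof of Theorem 2.** We use two standard properties of the normal cycle [AF, §2]. First, $\int_{\operatorname{nc}(K)}\omega$ is continuous in $K$. Second, for regular $K$, the normal cycle is the image of the oriented sphere under the map $x\mapsto(y,x)=(\nabla h_K(x),x)$.

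By (F1), we may assume $\varphi\in\operatorname{Val}_r$. For $r=0$, take a multiple of the volume form of $S$. For $r\ge1$, write the field $Q$ of Proposition 6 in the form (3).

Given $E\in\operatorname{Gr}_{r-1}(x^\perp)$, choose a positively oriented orthonormal basis $b_1,\dots,b_{n-1}$ of $x^\perp$ whose first $r-1$ vectors span $E$. Put
$$\theta_{x,E}=\langle b_1,dy\rangle\wedge\dots\wedge\langle b_{r-1},dy\rangle\wedge\langle b_r,dx\rangle\wedge\dots\wedge\langle b_{n-1},dx\rangle .$$
This does not depend on the choice of basis. Substituting $dy=D^2h_K\,dx$ turns it into $\det_E(D^2h_K)$ times the volume form of $S$. Define the smooth form
$$\omega=\langle x,y\rangle\int_{\operatorname{Gr}_{r-1}(x^\perp)}q(x,E)\,\theta_{x,E}\,dE .$$
Since $\langle x,\nabla h_K(x)\rangle=h_K(x)$, formula (4) gives
$$\int_{\operatorname{nc}(K)}\omega=\int_Sh_K\,Q_x(D^2h_K)\,dx=\varphi(K)$$
for regular $K$. By continuity, the two ends agree for all $K$. ∎

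## 5. Restrictions to dimension $r+1$

From now on, $1\le r\le n-1$ and $d=r+1$.

**Proposition 7.** *A smooth $\varphi\in\operatorname{Val}_r(\mathbb R^n)$ that vanishes on all bodies of dimension at most $d$ is zero.*

*Proof.* Let $C$ be a triangle and let $I_2,\dots,I_r$ be segments. Their sum has dimension at most $d$, so $\bar\varphi(C,I_2,\dots,I_r)=0$ by the formula in (F1). Every ellipsoid $\mathcal E$ is a limit of sums of segments, since the ball is. Hence
$$0=\bar\varphi(C,\mathcal E,\dots,\mathcal E)=\int_Sh_C\,Q_x(D^2h_{\mathcal E})\,dx .$$
Here (4) extends to $f=h_C$ by continuity.

The closed span of the support functions of triangles is $\mathrm{GL}(n)$-invariant. It contains the even function $h_C+h_{-C}$ and the odd function $h_C-h_{-C}$. Neither is linear, because $C$ is not a point and is not a translate of $-C$. By Lemma 5, this span is $C(S)$.

Therefore $Q_x(D^2h_{\mathcal E}(x))=0$ for all $x$ and $\mathcal E$. Every positive definite $A\in\operatorname{Sym}(x^\perp)$ equals $D^2h_{\mathcal E}(x)$ for the ellipsoid with $h_{\mathcal E}(y)=(\langle Ay,y\rangle+\langle x,y\rangle^2)^{1/2}$. So $Q=0$. By (4), $\varphi$ vanishes on regular bodies, and hence everywhere. ∎

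## 6. Projections to dimension $r+1$

Let $\pi:\mathbb R^n\to\mathbb R^d\subset\mathbb R^n$ be the projection onto the first $d$ coordinates.

**Proposition 8.** *The valuations $\mu_f\circ\pi\circ g$, with $f\in C(S^{d-1})$ and $g\in\mathrm{SO}(n)$, span a dense subspace of $\operatorname{Val}_r(\mathbb R^n)$.*

*Proof.* Let $Z$ be their closed span.

**Step 1: for every field $P$ of $r$-minors, some element of $Z$ agrees with $K\mapsto\int_SP_x(D^2h_K)\,dx$ on regular bodies.**

Write $P_x=\int p(x,E)\det_E\,dE$ as in (3). The group $\mathrm{SO}(n)$ acts transitively on the pairs $(x,E)$ with $E\in\operatorname{Gr}_r(x^\perp)$. For $x\in S^{d-1}$, put $E_x=\mathbb R^d\cap x^\perp$ and $f_g(x)=p(gx,gE_x)$. By uniqueness of the invariant measure and (F3), there is a constant $c>0$ such that
$$\begin{aligned}\int_SP_x(D^2h_K)\,dx&=c\int_{\mathrm{SO}(n)}\int_{S^{d-1}}f_g(x)\,{\det}_{gE_x}\big(D^2h_K(gx)\big)\,dx\,dg\\&=c\int_{\mathrm{SO}(n)}\mu_{f_g}(\pi g^{-1}K)\,dg .\end{aligned}$$
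The second equality holds because $\pi g^{-1}K$ has support function $(h_K\circ g)|_{\mathbb R^d}$. The map $g\mapsto\mu_{f_g}\circ\pi\circ g^{-1}\in Z$ is norm continuous, so its integral lies in $Z$.

**Step 2: if $\varphi\in\operatorname{Val}_r$ is smooth and $e\in\mathbb R^n$, then**
$$\varphi'':=\frac{d^2}{ds^2}\Big|_{s=0}\varphi\circ(\mathrm{Id}+s\,e\otimes e)\ \in\ Z .$$

Let $K$ be regular, $h=h_K$ and $A=D^2h(x)$. Put $\lambda(x)=\langle x,e\rangle$ and $u=\partial_eh|_S$, and let $v=e-\lambda(x)x\in x^\perp$. The spherical gradient of $u$ is $Av$.

The stretched body has support function $h(x+s\lambda(x)e)$. Its first two derivatives at $s=0$ are $\lambda u$ and $\lambda^2\langle Av,v\rangle$. Let $Lf=dQ_x(A)[D^2f]$, where $dQ_x(A)$ is the derivative of the polynomial $Q_x$ at $A$. Differentiating (4) gives $\int f_1\,Lf_2\,dx=(r-1)\Phi(f_1,f_2,h,\dots,h)$, with $L=0$ if $r=1$. In particular, $L$ is symmetric, and
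$$\varphi''(K)=r\int_S\Big(\lambda^2\langle Av,v\rangle\,Q_x(A)+\lambda u\,L(\lambda u)\Big)dx .$$

We integrate by parts using Jacobi's classical substitution. Since $L$ has order at most two, the product rule gives
$$L(u^2\lambda)-2u\,L(u\lambda)+u^2L\lambda=2\lambda\;dQ_x(A)[Av\otimes Av].$$
Multiply by $\lambda$ and integrate. As $L$ is symmetric and $L\lambda=0$, only the middle term survives on the left. Therefore
$$\varphi''(K)=r\int_S\lambda^2P_x(A)\,dx,\qquad P_x(A)=\langle Av,v\rangle\,Q_x(A)-dQ_x(A)[Av\otimes Av].$$

By Step 1, it remains to check that $P_x\in M_r(x^\perp)$. By (3) and linearity, we may take $Q_x=\det_E$. Let $b_1,\dots,b_{r-1}$ be an orthonormal basis of $E$, and put $A_E=(\langle Ab_i,b_j\rangle)$ and $\beta=(\langle Av,b_i\rangle)$. Then
$$P_x(A)=\langle Av,v\rangle\det A_E-\beta^T\operatorname{adj}(A_E)\,\beta=\det\begin{pmatrix}A_E&\beta\\ \beta^T&\langle Av,v\rangle\end{pmatrix}.$$
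This is the Gram determinant of $b_1,\dots,b_{r-1},v$, so it lies in $M_r(x^\perp)$.

**Step 3: conclusion.** Let $\ell$ be a continuous functional on $\operatorname{Val}_r$ that vanishes on $Z$, and let $\varphi$ be smooth. The function
$$G(t)=\ell\big(\varphi\circ\operatorname{diag}(t_1,\dots,t_n)\big)$$
is continuous on $[0,\infty)^n$, smooth in the interior, and homogeneous of degree $r$. Apply Step 2 to the smooth valuation $\varphi\circ\operatorname{diag}(t)$, with $e$ the $i$th coordinate vector. This gives $\partial_i^2G=0$ in the interior. So $G$ is affine in each variable, and (1) applies.

For $|I|=r$, fact (F2) shows that $\varphi\circ\operatorname{diag}(\mathbf 1_I)$ is a multiple of the volume of the projection onto $\mathbb R^I$. By Cauchy's projection formula, this volume equals $\mu_f\circ\pi\circ g$, where $f=|x_d|/2$ and $g$ is a rotation taking $\mathbb R^I$ to $\mathbb R^r$. Hence $G(\mathbf 1_I)=0$.

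By (1), $\ell(\varphi)=G(1,\dots,1)=0$. Smooth valuations are dense, so $\ell=0$. By the Hahn–Banach theorem, $Z=\operatorname{Val}_r$. ∎

The next statement also follows from McMullen's description of $\operatorname{Val}_{d-1}(\mathbb R^d)$ [M2]. We derive it from Proposition 8.

**Corollary 9.** *Every nonzero closed $\mathrm{SO}(d)$-invariant subspace $W_0\subset\operatorname{Val}_{d-1}(\mathbb R^d)$ contains a nonzero $\mu_f$.*

*Proof.* Let $0\ne\psi\in W_0$. By the Stone–Weierstrass theorem, there is a polynomial $\rho$ in the matrix entries such that
$$R\psi:=\int_{\mathrm{SO}(d)}\rho(g)\,\psi\circ g\,dg\ne0 .$$
The operator $R$ is bounded, and $R\psi\in W_0$.

We have $R\mu_f=\mu_{\tilde f}$, where $\tilde f(ke_1)=\int\rho(gk^T)f(ge_1)\,dg$ for $k\in\mathrm{SO}(d)$. This is a polynomial in $k$ of degree at most $\deg\rho$. So the valuations $R\mu_f$ form a finite-dimensional, hence closed, space. By Proposition 8 with $n=d$, the $\mu_f$ are dense. Therefore $R\psi$ belongs to this space. ∎

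## 7. Irreducibility

**Proof of Theorem 1.** The cases $r=0$ and $r=n$ follow from (F2), so let $1\le r\le n-1$. By homogeneity, an $\mathrm{SL}(n)$-invariant subspace is $\mathrm{GL}^+(n)$-invariant. It therefore suffices to show that a nonzero closed $\Gamma_n$-invariant subspace $W\subset\operatorname{Val}_r^\varepsilon(\mathbb R^n)$, where $\varepsilon=\pm$, is the whole space. Consider the closed subspace
$$W_0=\{\psi\in\operatorname{Val}_r^\varepsilon(\mathbb R^d):\psi\circ\pi\in W\}.$$

*The space $W_0$ is $\Gamma_d$-invariant.* This is clear if $d=n$. If $d<n$, every $a\in\mathrm{GL}(d)$ extends to a block diagonal matrix $\tilde a\in\mathrm{GL}^+(n)$, and $a\pi=\pi\tilde a$.

*The space $W_0$ is nonzero.* Choose a smooth $\varphi\ne0$ in $W$. By Proposition 7, after a rotation, its restriction $\psi$ to $\mathbb R^d$ is nonzero. Moreover,
$$\psi\circ\pi=\lim_{s\downarrow0}\ \varphi\circ\operatorname{diag}(\underbrace{1,\dots,1}_{d},s,\dots,s)\in W .$$

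By Corollary 9, $W_0$ contains some $\mu_f\ne0$. We may replace $f$ by its part of parity $\varepsilon$ without changing $\mu_f$, and $f$ is not linear. By (F3), Lemma 5 applies to $\{f:\mu_f\in W_0\}$. Hence $\mu_f\in W_0$ for every $f$ of parity $\varepsilon$.

Thus $W$ contains $\mu_f\circ\pi\circ g$ for all such $f$ and all $g\in\mathrm{SO}(n)$. Taking parts of parity $\varepsilon$ in Proposition 8 shows that these valuations span a dense subspace of $\operatorname{Val}_r^\varepsilon(\mathbb R^n)$. So $W=\operatorname{Val}_r^\varepsilon(\mathbb R^n)$. ∎

**Proof of Corollary 3.** We use a general theorem of Harish-Chandra [W, Theorem 4.5.5.4]. A continuous Banach representation of $\mathrm{SL}(n,\mathbb R)$ with finite-dimensional $\mathrm{SO}(n)$-isotypic components is topologically irreducible if and only if its module of $\mathrm{SO}(n)$-finite vectors is algebraically irreducible.

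The map $\varphi\mapsto Q^\varphi$ of Proposition 6 is linear, injective and $\mathrm{SO}(n)$-equivariant. Fix $x_0\in S$ and an irreducible representation $\delta$ of $\mathrm{SO}(n)$. Since $\mathrm{SO}(n)$ is transitive on $S$, an equivariant linear map $\iota$ from $\delta$ to the smooth valuations in $\operatorname{Val}_r$ is determined by the map
$$\delta\to M_{r-1}(x_0^\perp),\qquad v\mapsto Q^{\iota(v)}_{x_0}.$$
So the smooth valuations in each isotypic component form a finite-dimensional space. They are dense in that component, because the isotypic projection is bounded and preserves smoothness.

Hence every isotypic component of $\operatorname{Val}_r$ is finite-dimensional and consists of smooth valuations. By Theorem 2, the module in Corollary 3 is therefore the module of all $\mathrm{SO}(n)$-finite vectors of $\operatorname{Val}_r^\pm$. It is irreducible by Theorem 1 and Harish-Chandra's theorem. ∎
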